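\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf\Large Dimension-Free Stochastic Dominance\\ Under Independent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Background risk can make a gamble with positive mean first-order dominant. We ask how much is needed when the gamble has many arbitrarily dependent coordinates, such as dates, goods or people, and the background risk is independent across coordinates. For logistic noise of scale $s$ the answer is exact and does not involve the dimension: accepting $X$ is dominant if and only if $\EE\exp(-\sum_{i\in T}X_i/s)\le 1$ for every finite set $T$ of coordinates. We extend the sufficiency to choices between two gambles. We also show that every noise distribution that works for gains and losses in one dimension works in all dimensions, at the cost of a universal factor. Finally, we characterize the bounded infinite streams that i.i.d.\ noise reduces to their means.
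\end{abstract}

\section{Introduction}

The outcome of a risky choice is often a long list of numbers. An investment pays at many dates, and a reform changes the incomes of many people. First-order stochastic dominance between such prospects means that one is preferred whatever the attitude to risk, timing or inequality. This is a demanding requirement, since it compares the probabilities of all upper sets in a space of high dimension.

For real-valued gambles, \citet{PST} discovered that background risk makes dominance common: if $\EE[X]>\EE[Y]$, then $X+Z$ dominates $Y+Z$ for a suitable independent $Z$; see also \citet{Tarsney}. They asked how large $Z$ has to be. For the decision to accept or reject a gamble, \citet{MPST} gave a tight answer in terms of the riskiness index of \citet{AS}, and found that realistic amounts of noise suffice. For random vectors, \citet{Fritz} gave conditions under which some noise exists. That noise is tailored to the gambles, and the result controls neither its size nor the dependence between its coordinates.

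In this paper we answer the question of size for vectors of any length, finite or infinite, with noise that is independent across coordinates. Our main result is that, for i.i.d.\ logistic noise $Z$ of scale $s$,
\[
X+Z\ \text{dominates}\ Z
\quad\Longleftrightarrow\quad
\EE\exp\Big(-\frac1s\sum_{i\in T}X_i\Big)\le 1\ \text{ for every finite } T .
\]
Nothing is assumed about the joint distribution of $X$. In words, all monotone decision makers accept $X$ exactly when a single agent, with constant absolute risk aversion $1/s$, accepts each of its partial sums. The passage from one dimension to many costs nothing, not even a constant factor.

The one-dimensional results cannot simply be applied one coordinate at a time, because a coordinate may be a sure loss given the earlier ones. Their proofs do not carry over either. They rely on the gamble changing the density of the noise only slightly, whereas in $n$ dimensions the joint density changes by a factor that is exponential in $n$.

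We prove three further theorems. The first compares two gambles, each with its own dependence structure. In particular, if their partial sums have sub-Gaussian variance at most $v$ per coordinate, and their means differ by at least $\varepsilon$ in every coordinate, then noise of scale $v/\varepsilon$ ranks them. The second shows that the logistic distribution matters only for the constant: up to a factor of $12$, the noise distributions that work in all dimensions are those that work, for both gains and losses, in dimension one. The third determines how far the theorem of \citet{PST} extends to bounded infinite streams under i.i.d.\ noise. The boundary is an exponential law of large numbers.

Mathematically, the closest work is in combinatorics. \citet{Li}, building on the spectral method of \citet{Friedgut}, proved the fractional form of Talagrand's discrete convexity conjecture. His proof averages a product kernel that is diagonal in the Fourier basis and bounds the averaged eigenvalues by moments; see also \citet{PT}. \citet{FW} used this method to prove the conjecture of \citet{Talagrand} that a randomly thinned spread set is dominated by a product measure. The averaging step in our proofs is due to these authors, and the thinning theorem is a limiting two-valued case of Theorem~\ref{thm:exact} (see Section~\ref{sec:logit}). We combine that step with a variational formula, valid for arbitrary positive definite forms on the coordinates. The formula is what allows real-valued gambles and outcomes, dependence on both sides of the comparison, and general noise.

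Section~\ref{sec:main} states the main results. Section~\ref{sec:div} treats infinite streams, and Section~\ref{sec:logit} gives applications to logit choice and random sets. Section~\ref{sec:disc} discusses the assumptions and what remains open. The proofs of Theorems~\ref{thm:exact}--\ref{thm:general} are in the appendix.

\section{Definitions and Main Results}\label{sec:main}

A \emph{gamble} is a random vector $X=(X_i)_{i\in I}$ with real coordinates, where $I$ is finite or countable. The letter $T$ always denotes a finite subset of $I$, and $x(T)=\sum_{i\in T}x_i$. Vectors are ordered coordinatewise, and a scalar added to a vector is added to each coordinate. Noise is always independent of the gambles to which it is added.

We write $X\ge_1 Y$ if $\EE[u(X)]\ge\EE[u(Y)]$ for every bounded, measurable, increasing $u\colon\RR^I\to\RR$. We write $X>_1Y$ if in addition the two distributions differ. We use three standard facts \citep{Strassen,KKO}. First, $X\ge_1Y$ if and only if the two vectors can be coupled so that $X\ge Y$ almost surely. Second, the relation holds as soon as it holds for all finite-dimensional marginals. Third, it is preserved by limits in distribution.

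The \emph{riskiness} $R(X)\in[0,\infty]$ of a gamble is the infimum of the numbers $s>0$ such that
\begin{equation}\label{eq:risk}
\EE\big[\ee^{-X(T)/s}\big]\le 1\qquad\text{for every }T.
\end{equation}
By Jensen's inequality \eqref{eq:risk} persists when $s$ increases, and by Fatou's lemma it passes to limits. Hence, for $s>0$, it is equivalent to $R(X)\le s$. For a real gamble, $R$ is the index of \citet{AS}. For a vector, it is the supremum of the indices of the partial sums.

\emph{Logistic noise of scale $s$} is a vector $Z$ of independent coordinates with $\PP[Z_i\le a]=1/(1+\ee^{-a/s})$. Each coordinate is symmetric, with standard deviation $\pi s/\sqrt3$.

\begin{theorem}\label{thm:exact}
Let $X$ be any gamble and let $Z$ be logistic noise of scale $s$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X+Z\ge_1 Z$.
\item[(ii)] $\PP[X_i+Z_i\le a\text{ for all }i\in T]\le\PP[Z_i\le a\text{ for all }i\in T]$ for every $T$ and $a\in\RR$.
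\item[(iii)] $R(X)\le s$.
\end{enumerate}
\end{theorem}

For an interpretation, let $X$ be a reform that creates winners and losers at random, and let $Z$ be idiosyncratic income risk. Under (iii), the income profiles with and without the reform can be coupled so that nobody loses. Every planner with an increasing welfare function then favors the reform, however large the population. Dominance survives the addition of any further independent vector, so the background risk may also contain a persistent or aggregate component.

Our second result concerns a choice between two gambles.

\begin{theorem}\label{thm:two}
Let $Z$ be logistic noise of scale $s$. If $X$ and $Y$ are gambles such that
\begin{equation}\label{eq:two}
\EE\big[\ee^{-X(T)/s}\big]\cdot\EE\big[\ee^{Y(T)/s}\big]\le 1\qquad\text{for every }T,
\end{equation}
then $X+Z\ge_1Y+Z$. If either gamble is deterministic, then \eqref{eq:two} is also necessary.
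\end{theorem}

Condition \eqref{eq:two} says that $R(X-Y)\le s$ when $X$ and $Y$ are drawn independently. The logistic characteristic function has no zeros, so the dominance is strict whenever $X$ and $Y$ have different distributions.

Say that $X$ has \emph{variance proxy} $v$ if
\[
\EE\big[\ee^{t(X(T)-\EE[X(T)])}\big]\le\ee^{vt^2|T|/2}\qquad\text{for every $T$ and } t\in\RR .
\]
For example, a Gaussian vector has variance proxy equal to the operator norm of its covariance matrix.

\begin{corollary}\label{cor:mean}
Suppose $X$ and $Y$ have variance proxies $v_X$ and $v_Y$, and $\EE[X_i]-\EE[Y_i]\ge\varepsilon>0$ for every $i$. Then $X+Z>_1Y+Z$ for logistic noise $Z$ of any scale $s\ge(v_X+v_Y)/(2\varepsilon)$.
\end{corollary}

\begin{proof}
The logarithm of the product in \eqref{eq:two} is at most $|T|\big((v_X+v_Y)/(2s^2)-\varepsilon/s\big)\le0$.
\end{proof}

The bound is attained when $Y=0$ and the $X_i$ are i.i.d.\ Gaussian with mean $\varepsilon$, by Theorem~\ref{thm:exact}.

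We next drop the assumption that the noise is logistic. If a real random variable $W$ has a positive density $f$ with $\log f$ Lipschitz, its \emph{size} $S(W)$ is the reciprocal of the Lipschitz constant. Otherwise $S(W)=0$. This is a two-sided version of the exponential size of \citet{MPST}. It is proportional to the scale of $W$, and is positive for the Laplace, logistic and Student distributions.

\begin{theorem}\label{thm:general}
Let $s>0$, and let $W=(W_i)_{i\in I}$ have independent coordinates with $S(W_i)\ge12s$. Then
\begin{equation}\label{eq:both}
W+X\ \ge_1\ W\ \ge_1\ W-X\qquad\text{for every gamble $X$ with }R(X)\le s .
\end{equation}
Conversely, if \eqref{eq:both} holds for a real random variable $W$, then $S(W)\ge s$.
\end{theorem}

So if a distribution satisfies \eqref{eq:both} in dimension one, its i.i.d.\ copies satisfy \eqref{eq:both} in every dimension, with $s/12$ in place of $s$. The theorem also gives $X+W\ge_1Y+W$ whenever there is a deterministic vector $m$ with $R(X-m)\le s$ and $R(m-Y)\le s$. Taking $m_i=\EE[Y_i]+\varepsilon v_Y/(v_X+v_Y)$, we see that in Corollary~\ref{cor:mean} any independent shocks of size at least $6(v_X+v_Y)/\varepsilon$ rank the two gambles.

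\subsection{Proof Sketch and Discussion}

Take $s=1$. Every square-integrable function $\phi(Z)$ has an orthogonal decomposition $\phi=\sum_T\phi_T$, where $\phi_T$ depends only on the coordinates in $T$ and has mean zero in each of them. After discretization, the key identity is that for every upper set $A$ and every deterministic $y$,
\begin{equation}\label{eq:key}
\PP[y+Z\in A]=\min\Big\{\sum_T\ee^{y(T)}\,\Vert\phi_T\Vert^2\ :\ \phi=1\text{ on }A\Big\}.
\end{equation}
In one dimension this holds because shifting a logistic variable by $y$ multiplies the odds of every upper half-line by $\ee^y$. It passes to products because Gram--Schmidt orthogonalization is triangular, and so respects the coordinatewise order.

Choose $\phi=\one_A$ in \eqref{eq:key}. This bounds the function $y\mapsto\PP[y+Z\in A]$ by a nonnegative combination of the exponentials $\ee^{y(T)}$, with equality at $y=0$. Hence a random shift that raises the expectation of none of these exponentials cannot raise the probability of $A$. By symmetry this gives the sufficiency in Theorem~\ref{thm:exact}.

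For Theorem~\ref{thm:two} we use the minimum in \eqref{eq:key} to bound one gamble from above, and its dual maximum to bound the other from below. For Theorem~\ref{thm:general} an inequality takes the place of the identity. We obtain it from a quadratic form built on a suitable exchangeable pair $(W_i,W_i')$.

\subsection{Orders of Magnitude}\label{sec:orders}

Suppose each of $n$ people gains \$12 or loses \$10 with equal probabilities, as in the example of \citet{PST}. A single such gamble has riskiness about \$60.2. The table gives a standard deviation of logistic noise, per person, that makes the whole vector of gambles dominant. Appendix~\ref{app:calc} has the calculations.

\begin{center}
\begin{tabular}{l|r}
Joint distribution & Standard deviation\\\hline
One person & \$110\\
A uniformly random half of the people win & \$110\\
Each outcome depends on at most nine others & \$1,100\\
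All win or all lose & \$110$\,\times\,n$
\end{tabular}
\end{center}

The first, second and fourth entries are optimal up to rounding. In the second row the outcome of each person is determined by those of the others, yet a million people need no more noise than one. The last row shows that it is aggregate risk, rather than dimension, that calls for more noise.

\section{Diversifiable Risk}\label{sec:div}

In this section $I=\mathbb N$, and gambles are \emph{bounded}: $|X_i|\le M$ for some constant $M$ and all $i$. We ask for which of them i.i.d.\ noise turns a comparison of means into dominance. Call $X$ \emph{diversifiable} if for every $\varepsilon>0$ there are $c>0$ and $k_0$ such that
\[
\PP\big[\,|X(T)-\EE[X(T)]|>\varepsilon|T|\,\big]\le\ee^{-c|T|}\qquad\text{whenever }|T|\ge k_0 .
\]

\begin{theorem}\label{thm:div}
For a bounded gamble $X$, consider the relations
\begin{equation}\label{eq:sandwich}
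\EE[X]+\varepsilon+W\ \ge_1\ X+W\ \ge_1\ \EE[X]-\varepsilon+W .
\end{equation}
The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is diversifiable.
\item[(ii)] For every $\varepsilon>0$, \eqref{eq:sandwich} holds for logistic noise $W$ of every sufficiently large scale.
\item[(iii)] For every $\varepsilon>0$, \eqref{eq:sandwich} holds for some i.i.d.\ sequence $W$.
\end{enumerate}
\end{theorem}

It follows that two bounded diversifiable gambles with $\inf_i(\EE[X_i]-\EE[Y_i])>0$ are ranked by i.i.d.\ noise. No larger class of bounded gambles has this property, because comparisons with the constant vectors $\EE[X]\pm\varepsilon$ already give (iii).

\begin{proof}[Proof of Theorem~\ref{thm:div}]
After a translation we may assume $\EE[X]=0$ and $|X_i|\le M$. Write $k=|T|$. Clearly (ii) implies (iii).

Assume (i) and fix $\varepsilon>0$. Choose $c$ and $k_0$ for the tolerance $\varepsilon/2$, and enlarge $k_0$ so that $M\ee^{-ck_0/2}\le\varepsilon/2$. Let $0<t\le\min\{c/(2M),\,2\varepsilon/(M^2k_0)\}$. For $k\ge k_0$, splitting according to whether $X(T)>\varepsilon k/2$ gives
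\[
\EE[\ee^{tX(T)}]\le\ee^{t\varepsilon k/2}\big(1+\ee^{-ck}(\ee^{tMk}-1)\big)
\le\ee^{t\varepsilon k/2}\big(1+tMk\,\ee^{-ck/2}\big)\le\ee^{t\varepsilon k}.
\]
For $k<k_0$, the variable $X(T)$ is centered and bounded by $Mk$, so $\EE[\ee^{tX(T)}]\le\ee^{t^2M^2k^2/2}\le\ee^{t\varepsilon k}$. Thus $R(\varepsilon-X)\le1/t$, and in the same way $R(\varepsilon+X)\le1/t$. Theorem~\ref{thm:two} now gives (ii).

Assume (iii), fix $\varepsilon>0$, and let $W$ satisfy \eqref{eq:sandwich}. Let $h(w)=\max\{-K,\min\{w,K\}\}$ and $\psi(x)=\EE[h(x+W_1)-h(W_1)]$. Then $\psi(\varepsilon)\le\varepsilon$. For $K$ large and $|x|\le M$ we also have
\[
|\psi(x)-x|\le M\,\PP[\,|W_1|>K-M\,]\le\varepsilon .
\]
Consider the increasing function $u(x)=\sum_{i\in T}(h(x_i)-\EE[h(W_1)])$, and put $\delta=\ee^{-\varepsilon^2k/(2K^2)}$. For fixed $x$, Hoeffding's inequality says that $u(x+W)$ exceeds its mean $\sum_{i\in T}\psi(x_i)$ by more than $\varepsilon k$ with probability at most $\delta$. The same holds for downward deviations. Therefore
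\[
(1-\delta)\,\PP[X(T)>4\varepsilon k]\le\PP[u(X+W)>2\varepsilon k]\le\PP[u(\varepsilon+W)>2\varepsilon k]\le\delta .
\]
The same argument applies to $-X$ and $-W$. So $\PP[|X(T)|>4\varepsilon k]\le2\delta/(1-\delta)$, which proves (i).
\end{proof}

\section{Logit Choice and Random Sets}\label{sec:logit}

Independent logistic shocks are the defining assumption of the binary logit model, so there our results apply with no added noise. Agent $i$ has baseline utility $a_i$ for adopting a product. A randomized intervention shifts the utilities by a gamble $X$. The set of adopters is
\[
N_a(X)=\{i:\ a_i+X_i+Z_i>0\},
\]
where $Z$ is logistic noise of scale $1$. We order random sets by applying $\ge_1$ to their indicator vectors.

\begin{proposition}\label{prop:logit}
$N_a(X)\ge_1N_a(0)$ for every baseline $a$ if and only if $R(X)\le1$. If $X$ and $Y$ satisfy \eqref{eq:two} with $s=1$, then $N_a(X)\ge_1N_a(Y)$ for every $a$.
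\end{proposition}

\begin{proof}
The set $N_a(X)$ is an increasing function of $X+Z$, so both sufficiency claims follow from Theorem~\ref{thm:two}. For necessity, compare the probabilities that nobody in $T$ adopts. This gives condition (ii) of Theorem~\ref{thm:exact}.
\end{proof}

The thinning theorem of \citet{FW} is a limiting case. A random set $J$ is \emph{$q$-spread} if $\PP[T\subseteq J]\le q^{|T|}$ for all $T$. For $\eta\in(0,1)$ define $Y$ by $\ee^{Y_i}=\eta+(1-\eta)\one_{\{i\in J\}}/q$. Expanding the product shows that $\EE[\ee^{Y(T)}]\le1$, so $N_a(0)\ge_1N_a(Y)$. Now take $\ee^{a_i}=qt/(1-t)$ and let $\eta\to0$. We find that if each element of $J$ is kept independently with probability $t$, the result is dominated by the product measure with odds $qt/(1-t)$.

Allowing finite shifts of both signs gives two-sided bounds, in which gains and losses cancel to first order.

\begin{proposition}\label{prop:flip}
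Let $\sigma$ be a random element of $\{-1,1\}^I$ with mean zero and variance proxy $v$. Given $\sigma$, include each $i$ in a set $J$ independently with probability $(1+\theta\sigma_i)/2$, where $0<\theta<1$. Then $J$ lies stochastically between the product measures of densities $1-p$ and $p$, where
\[
\log\frac p{1-p}=\frac v2\Big(\log\frac{1+\theta}{1-\theta}\Big)^2 .
\]
\end{proposition}

\begin{proof}
Let $b=\log\frac{1+\theta}{1-\theta}$ and $c=vb^2/2$. Then $J$ is distributed as $N_0(b\sigma)$, and $\EE[\ee^{\pm b\sigma(T)}]\le\ee^{c|T|}$. By Proposition~\ref{prop:logit}, $N_0(c)\ge_1N_0(b\sigma)\ge_1N_0(-c)$.
\end{proof}

As $\theta\to0$ we have $p-\frac12\sim v\theta^2/2$, whereas conditioning on $\sigma$ gives only $\theta/2$. Unlike the classical domination theorem of \citet{LSS}, the proposition requires no bound on the range of dependence or on conditional probabilities given distant sites.

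\section{Discussion}\label{sec:disc}

\paragraph{Independence Across Coordinates} If the noise may imitate the dependence in the gamble, a classical construction \citep{Lindley} makes acceptance dominant. Suppose every $X_i$ has positive mean. Take i.i.d.\ copies $X^1,X^2,\ldots$ of $X$ and let $V_i=\inf_{k\ge0}(X_i^1+\cdots+X_i^k)$. Then $V$ has the distribution of the coordinatewise minimum of $0$ and $X+V$, so $X+V\ge_1V$. There is no reason for actual background risk to take this form. In Theorems~\ref{thm:exact} and~\ref{thm:general}, one product distribution serves all gambles of a given riskiness.

\paragraph{Both Tails Matter} In one dimension, a heavy left tail is all that is needed to make acceptance dominant, and the noise may be bounded above \citep{MPST}. This fails for vectors. Let $W_1,\ldots,W_n$ be i.i.d.\ with essential supremum $b<\infty$. Let $X$ equal $-1$ in one uniformly chosen coordinate and $1$ in the others. Then
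\[
\EE[\ee^{-X(T)/s}]=\ee^{-|T|/s}\Big(1+\frac{|T|}n(\ee^{2/s}-1)\Big),
\]
so $R(X)\to0$ as $n\to\infty$. Yet the upper set $\{x:\min_ix_i>b-1\}$ has positive probability under $W$ and probability zero under $X+W$.

\paragraph{Two Random Gambles} When both gambles are random, \eqref{eq:two} is not necessary, as the case $X=Y$ shows. Appendix~\ref{app:logistic} proves the necessary conditions
\begin{equation}\label{eq:nec}
\EE[\ee^{-X(T)/s}]\le\EE[\ee^{-Y(T)/s}]\qquad\text{and}\qquad\EE[\ee^{Y(T)/s}]\le\EE[\ee^{X(T)/s}].
\end{equation}
For Gaussian vectors the gap is easy to describe. It is sufficient that $2s\,\EE[X(T)-Y(T)]$ be at least the sum of $\Var[X(T)]$ and $\Var[Y(T)]$ for all $T$. It is necessary that it be at least their absolute difference.

\paragraph{Conclusion} The amount of idiosyncratic risk that makes a vector gamble dominant is governed by the riskiness of its partial sums alone. We have not tried to optimize the factor $12$, and we do not have an exact counterpart of Theorem~\ref{thm:exact} for second-order dominance. A logistic variable is the difference of two independent Gumbel variables, and we do not know whether one of them suffices: does Theorem~\ref{thm:exact} hold with $Z_i=s\log E_i$, where the $E_i$ are independent exponential variables?

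\appendix

\section{A Variational Formula}\label{app:var}

We first reduce to finite sets. It is enough to prove dominance for finite-dimensional marginals, and our hypotheses pass to marginals. So let $I=\{1,\ldots,n\}$.

A \emph{grid} is a sequence $-\infty=a_0<a_1<\cdots<a_m=\infty$. Write $[m]=\{1,\ldots,m\}$, and let $\kappa\colon\RR\to[m]$ take the value $k$ on $(a_{k-1},a_k]$. We apply $\kappa$ to vectors coordinatewise. A set $A\subseteq[m]^n$ is an \emph{upper set} if $x\in A$ and $x'\ge x$ imply $x'\in A$. To prove $U\ge_1V$ it suffices to show that
\begin{equation}\label{eq:grid}
\PP[\kappa(U)\in A]\ge\PP[\kappa(V)\in A]\qquad\text{for every grid and every upper set }A.
\end{equation}
Indeed, \eqref{eq:grid} gives $\pi(U)\ge_1\pi(V)$ for every nondecreasing $\pi\colon\RR\to\RR$ that is constant on the cells of a grid, and a sequence of such maps converges pointwise to the identity.

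We use the same letter for a quadratic form and its symmetric bilinear form. Given forms $Q_1,\ldots,Q_n$ on $\RR^{[m]}$, their tensor product is the form $Q$ on $\RR^{[m]^n}$ with $Q(\bigotimes_i\phi_i,\bigotimes_i\psi_i)=\prod_iQ_i(\phi_i,\psi_i)$. Tensor products of positive (semi)definite forms are positive (semi)definite.

\begin{lemma}\label{lem:var}
Let $Q_1,\ldots,Q_n$ be positive definite forms on $\RR^{[m]}$ with $Q_i(\one)=1$, and let $Q$ be their tensor product. There are probability measures $\nu_i$ on $[m]$ such that
\begin{equation}\label{eq:nu}
\nu_i(\{k,\ldots,m\})=\min\{Q_i(\phi):\ \phi=1\text{ on }\{k,\ldots,m\}\}\qquad\text{for all }k\in[m].
\end{equation}
For every upper set $A\subseteq[m]^n$ they satisfy
\[
(\nu_1\times\cdots\times\nu_n)(A)=\min\{Q(\phi):\ \phi=1\text{ on }A\}.
\]
\end{lemma}

\begin{proof}
Apply the Gram--Schmidt process for $Q_i$ to $\one_{\{1\}},\ldots,\one_{\{m\}}$, in this order. This gives a $Q_i$-orthonormal basis $b_{i,1},\ldots,b_{i,m}$ in which $b_{i,k}$ is supported on $\{1,\ldots,k\}$. Define $\nu_i(\{k\})=Q_i(\one,b_{i,k})^2$. These numbers sum to $Q_i(\one)=1$.

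The functions $b_x=\bigotimes_ib_{i,x_i}$, for $x\in[m]^n$, form a $Q$-orthonormal basis, and $b_x$ is supported on $\{x':x'\le x\}$. If $x\notin A$, then $b_x$ vanishes on $A$, because $A$ is an upper set. Counting dimensions, the functions $b_x$ with $x\notin A$ span the space $H$ of all functions that vanish on $A$.

A function $\phi$ equals $1$ on $A$ exactly when $\one-\phi\in H$. The minimum of $Q(\phi)$ is therefore the squared $Q$-distance from $\one$ to $H$, which is
\[
\sum_{x\in A}Q(\one,b_x)^2=\sum_{x\in A}\prod_i\nu_i(\{x_i\}).
\]
The same computation with a single factor gives \eqref{eq:nu}.
\end{proof}

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:two}}\label{app:logistic}

By rescaling we may take $s=1$. Fix a grid. Give $\RR^{[m]^n}$ the inner product $\langle\phi,\psi\rangle=\EE[\phi(\kappa(Z))\psi(\kappa(Z))]$, and note that every point of $[m]^n$ has positive probability.

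In one coordinate, let $P_0$ be the orthogonal projection onto the constants, and let $P_1$ be the projection onto the functions of mean zero. Let $\phi_T$ be the result of applying $P_1$ to $\phi$ in the coordinates in $T$ and $P_0$ in the others. The maps $\phi\mapsto\phi_T$ are mutually orthogonal projections that sum to the identity. For $y\in\RR^n$ put
\[
Q_y(\phi)=\sum_T\ee^{y(T)}\Vert\phi_T\Vert^2 .
\]

\begin{lemma}\label{lem:logistic}
For every $y\in\RR^n$ and every upper set $A\subseteq[m]^n$,
\[
\PP[\kappa(y+Z)\in A]=\min\{Q_y(\phi):\ \phi=1\text{ on }A\}.
\]
\end{lemma}

\begin{proof}
The form $Q_y$ is the tensor product of the forms $\phi\mapsto\EE[\phi]^2+\ee^{y_i}\Var[\phi]$, where mean and variance refer to the distribution of $\kappa(Z_i)$. By Lemma~\ref{lem:var}, it suffices to treat $n=1$ and $A=\{k,\ldots,m\}$.

For $k=1$ both sides equal $1$. For $k>1$ let $p=\PP[Z>a_{k-1}]$. Replacing $\phi$ outside $A$ by its conditional mean there keeps the mean and does not increase the variance. So we may assume that $\phi=1-u$ outside $A$ for a constant $u$. The minimum is then
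\[
\min_{u\in\RR}\Big\{\big(1-(1-p)u\big)^2+\ee^yp(1-p)u^2\Big\}=\frac{\ee^yp}{1-p+\ee^yp}.
\]
Since $p/(1-p)=\ee^{-a_{k-1}}$, this equals $\PP[y+Z>a_{k-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume \eqref{eq:two}. Both factors in it are positive, so both are finite. Let $\lambda_T=\EE[\ee^{Y(T)}]$ and
\[
\bar Q(\phi)=\EE[Q_Y(\phi)]=\sum_T\lambda_T\Vert\phi_T\Vert^2 .
\]
Fix an upper set $A$. Let $\phi^*$ minimize $\bar Q$ among the functions that equal $1$ on $A$, and let $c=\bar Q(\phi^*)$. By Lemma~\ref{lem:logistic}, applied conditionally on $Y$,
\[
\PP[\kappa(Y+Z)\in A]\le\EE[Q_Y(\phi^*)]=c .
\]

Let $g=\sum_T\lambda_T\phi_T^*$. The first-order condition for $\phi^*$ says that $\langle g,\psi\rangle=0$ for every $\psi$ that vanishes on $A$. Hence $g$ vanishes outside $A$, and every $\phi$ that equals $1$ on $A$ satisfies $\langle\phi,g\rangle=\langle\phi^*,g\rangle=c$. For such $\phi$ and any $x\in\RR^n$,
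\[
Q_x(\phi)+Q_{-x}(g)=\sum_T\Big(\ee^{x(T)}\Vert\phi_T\Vert^2+\ee^{-x(T)}\Vert g_T\Vert^2\Big)\ge2\sum_T\langle\phi_T,g_T\rangle=2c .
\]
Minimizing over $\phi$ and using Lemma~\ref{lem:logistic} again gives $\PP[\kappa(x+Z)\in A]\ge2c-Q_{-x}(g)$. We average over $x=X$ and use \eqref{eq:two}:
\[
\PP[\kappa(X+Z)\in A]\ge2c-\sum_T\EE[\ee^{-X(T)}]\,\lambda_T^2\,\Vert\phi_T^*\Vert^2\ge2c-\sum_T\lambda_T\Vert\phi_T^*\Vert^2=c .
\]
This proves \eqref{eq:grid}, and so $X+Z\ge_1Y+Z$.

For necessity, monotone convergence shows that for any gamble $X$, as $a\to-\infty$,
\begin{equation}\label{eq:tail}
\ee^{-a|T|}\,\PP[X_i+Z_i\le a\text{ for all }i\in T]=\EE\Big[\prod_{i\in T}\frac{\ee^{-X_i}}{1+\ee^{a-X_i}}\Big]\ \longrightarrow\ \EE[\ee^{-X(T)}].
\end{equation}
So $X+Z\ge_1Y+Z$ implies the first inequality in \eqref{eq:nec}. Since $Z$ is symmetric, it also implies $-Y+Z\ge_1-X+Z$, which gives the second. If $Y$ is deterministic the first inequality is \eqref{eq:two}, and if $X$ is deterministic the second one is.
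\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Condition (i) implies (ii), because the events in (ii) are complements of upper sets. Condition (ii) implies (iii) by \eqref{eq:tail}, applied to $X$ and to $0$. Condition (iii) implies (i) by Theorem~\ref{thm:two} with $Y=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

We begin in one dimension. Let $f$ be a positive probability density such that $\log f$ is $1$-Lipschitz. Its derivative $\ell=(\log f)'$ exists almost everywhere and satisfies $|\ell|\le1$. Define
\[
G(x)=\sqrt{f(x)}\,\ee^{-x},\qquad H(x)=\sqrt{f(x)}\,\ee^{x},
\]
\[
\alpha=-G'=(1-\ell/2)\,G,\qquad\beta=H'=(1+\ell/2)\,H .
\]
The functions $\alpha$ and $\beta$ are positive, and $G(\infty)=H(-\infty)=0$. The symmetric function $j(x,x')=\frac12\alpha(\max\{x,x'\})\,\beta(\min\{x,x'\})$ satisfies
\[
\int j(x,x')\,\dd x'=\tfrac12\big(\alpha(x)H(x)+\beta(x)G(x)\big)=f(x).
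\]
It is therefore the density of an exchangeable pair $(W,W')$ whose marginals have density $f$. For $\phi\in L^2(f)$ let
\[
\Vert\phi\Vert^2=\EE[\phi(W)^2],\qquad\cE(\phi)=\EE\big[(\phi(W)-\phi(W'))^2\big].
\]
Then
\begin{equation}\label{eq:E}
0\le\cE(\phi)\le4\Vert\phi\Vert^2\qquad\text{and}\qquad\cE(\one_{(a,\infty)})=G(a)H(a)=f(a).
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $a,y\in\RR$ and $\tau=(\ee^{12y}-1)/12$. If $\phi\in L^2(f)$ equals $1$ on $(a,\infty)$, then
\[
\Vert\phi\Vert^2+\tau\,\cE(\phi)\ \ge\ \PP[y+W>a].
\]
\end{lemma}

\begin{proof}
Let $\Delta=\Vert\phi\Vert^2+\tau\cE(\phi)-\PP[W>a]$. The case $y=0$ is immediate.

\medskip\noindent\emph{Negative shifts.} Let $y<0$ and $t=-\tau\in(0,1/12)$. Write $\phi=\one_{(a,\infty)}+\psi$, where $\psi$ is supported on $(-\infty,a]$. By \eqref{eq:E} and the triangle inequality for $\sqrt{\cE}$,
\[
\Delta\ge\Vert\psi\Vert^2-t\big(\sqrt{f(a)}+2\Vert\psi\Vert\big)^2\ge-\frac{t}{1-4t}\,f(a),
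\]
where the last step minimizes over $\Vert\psi\Vert$. Put $u=\ee^y$. Since $k\mapsto1-u^k$ is concave and vanishes at $0$,
\[
\frac1t-\frac1{1-u}=\sum_{k=0}^{11}\frac{1-u^k}{1-u^{12}}\ge\sum_{k=0}^{11}\frac k{12}>4 .
\]
Hence $t/(1-4t)\le1-u$. As $f(a+v)\ge f(a)\ee^{-v}$ for $v\ge0$, we obtain
\[
\Delta\ge-(1-\ee^y)f(a)\ge-\PP[a<W\le a-y],
\]
as required.

\medskip\noindent\emph{Positive shifts.} Let $y>0$. We must show that $\Delta\ge\int_{a-y}^af$. For $x\le a$ let $r(x)=G(a)\beta(x)/f(x)$. Then
\begin{equation}\label{eq:r}
\int_{-\infty}^arf=f(a)\qquad\text{and}\qquad\tfrac12\,\ee^{-3(a-x)/2}\le r(x)\le\tfrac32 .
\end{equation}
In $\cE(\phi)$, keep only the pairs $(W,W')$ that lie on opposite sides of $a$. Minimizing pointwise over the values of $\phi$ gives
\begin{equation}\label{eq:Delta}
\Delta\ge\int_{-\infty}^a\big(\phi^2+\tau r(1-\phi)^2\big)f\ge\int_{-\infty}^a\frac{\tau r}{1+\tau r}\,f .
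\end{equation}

Suppose first that $z=\ee^y-1\le\frac12$. By the binomial theorem $\tau\ge z(1+5z+4z^2)$, so
\[
\tau\big(1-\tfrac32z\big)\ge z\big(1+\tfrac72z-\tfrac72z^2-6z^3\big)\ge z .
\]
Together with \eqref{eq:r} and \eqref{eq:Delta}, this yields
\[
\Delta\ge\frac{\tau}{1+3\tau/2}\,f(a)\ge zf(a)\ge\int_{a-y}^af .
\]

Suppose now that $\ee^y\ge\frac32$, and let $\rho=\frac12\tau\ee^{-3y/2}$. Then $\rho\ge(\ee^{10y}-1)/24$. This lower bound and its ratio to $y$ both increase with $y$. Evaluating them at $y=\log\frac32$ shows that $\rho\ge2$ and $\rho\ge5y$.

Put $b=a-y$. By \eqref{eq:r} we have $\tau r(x)\ge\rho\,\ee^{3(x-b)/2}$ for $x\le a$. Also $f(x)/f(b)$ lies between $\ee^{-|x-b|}$ and $\ee^{|x-b|}$. So \eqref{eq:Delta} gives
\begin{align*}
\Delta-\int_b^af&\ge\int_{-\infty}^b\frac{\tau r}{1+\tau r}\,f-\int_b^a\frac{f}{1+\tau r}\\
&\ge f(b)\Big(\frac\rho{1+\rho}\int_0^\infty\ee^{-5v/2}\,\dd v-\frac1\rho\int_0^y\ee^{-v/2}\,\dd v\Big)
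\ge f(b)\Big(\frac4{15}-\frac15\Big)>0. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $S(-W_i)=S(W_i)$, the relation $W+X\ge_1W$ follows from the relation $W\ge_1W-X$ applied to $-W$. We prove the latter. Rescale so that $s=1/12$, and put $Y=-X$. Then each $W_i$ has a $1$-Lipschitz log-density, and $\EE[\ee^{12Y(T)}]\le1$ for all $T$.

Fix a grid. Let $\cE_i$ be the form constructed above from the density of $W_i$. For $\phi\in\RR^{[m]}$ define
\[
B_i^1(\phi)=\tfrac1{12}\,\cE_i(\phi\circ\kappa),\qquad B_i^0(\phi)=\EE[\phi(\kappa(W_i))^2]-B_i^1(\phi).
\]
By \eqref{eq:E}, $B_i^1$ is positive semidefinite and $B_i^0$ is positive definite.

Fix $y\in\RR^n$ and let $Q_i=B_i^0+\ee^{12y_i}B_i^1$. This form is positive definite, with $Q_i(\one)=1$. It is the form of Lemma~\ref{lem:scalar}, restricted to step functions. That lemma shows that the measure $\nu_i$ in \eqref{eq:nu} satisfies
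\[
\nu_i(\{k,\ldots,m\})\ge\PP[\kappa(y_i+W_i)\ge k]\qquad\text{for all }k.
\]
Coupling the coordinates independently, we see that $\nu_1\times\cdots\times\nu_n$ dominates the distribution of $\kappa(y+W)$.

Let $B_T$ be the tensor product of the forms $B_i^1$ for $i\in T$ and $B_i^0$ for $i\notin T$. By Lemma~\ref{lem:var}, for every upper set $A$,
\[
\PP[\kappa(y+W)\in A]\le\Big(\bigotimes_iQ_i\Big)(\one_A)=\sum_T\ee^{12y(T)}B_T(\one_A).
\]
The numbers $B_T(\one_A)$ are nonnegative and do not depend on $y$. Their sum is the value of $\bigotimes_i(B_i^0+B_i^1)$ at $\one_A$, which is $\PP[\kappa(W)\in A]$. Averaging over $y=Y$ gives
\[
\PP[\kappa(Y+W)\in A]\le\PP[\kappa(W)\in A].
\]
By \eqref{eq:grid}, this proves \eqref{eq:both}.

For the converse we follow the one-sided argument of \citet{MPST}. Take $s=1$ and let $F$ be the distribution function of $W$. If $\xi>0$ takes two values and has mean $1$, then $X=-\log\xi$ has $R(X)\le1$. So \eqref{eq:both} gives, for every $u>0$,
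\[
\EE[F(\log(u\xi))]\le F(\log u)\qquad\text{and}\qquad\EE[F(-\log(u\xi))]\ge F(-\log u).
\]
Thus $F(\log u)$ is concave in $u$, and $F(-\log u)$ is convex. It follows that $F$ is absolutely continuous, and that its right derivative $f$ makes $\ee^{-a}f(a)$ nonincreasing and $\ee^{a}f(a)$ nondecreasing. Since $f$ is not identically zero, it is positive and $\log f$ is $1$-Lipschitz.
\end{proof}

\section{Calculations for Section \ref{sec:orders}}\label{app:calc}

The riskiness $r$ of one gamble solves $\ee^{-12/r}+\ee^{10/r}=2$, so $r\approx60.17$ and $\pi r/\sqrt3\approx109.1$. Taking $T$ to be a singleton shows that $R(X)\ge r$ for every joint distribution with these marginals.

If a uniformly random half of the people win, the coordinates are negatively associated \citep{JP}. Hence $\EE[\ee^{-X(T)/r}]\le\prod_{i\in T}\EE[\ee^{-X_i/r}]=1$, and $R(X)=r$.

In the third row we mean that there is a graph of maximum degree at most nine such that disjoint groups with no edge between them have independent outcomes. As in \citet{Janson}, color the graph with ten colors. This splits any $T$ into sets $T_1,\ldots,T_{10}$, each consisting of independent coordinates. By H\"older's inequality,
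\[
\EE\big[\ee^{-X(T)/(10r)}\big]\le\prod_{k=1}^{10}\EE\big[\ee^{-X(T_k)/r}\big]^{1/10}=1,
\]
so $R(X)\le10r$.

Finally, if all coordinates are equal, then $X(T)=|T|X_1$ and $R(X)=nr$.

\end{document}
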